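# An Eyring–Kramers law with optimal error for dense Ising models in arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Eyring–Kramers formula for Glauber dynamics of Ising models with couplings $|J_{ij}|\le K/N$ and arbitrary external fields, under hypotheses on the mean-field free energy only. The relative error is $O(N^{-1/2})$, and this is optimal. For the random field Curie–Weiss model this sharpens the theorem of Bianchi, Bovier and Ioffe and extends it to fields with no moment assumption. It also settles the case of continuously distributed product couplings, and it identifies the random prefactor on dense random graphs, which was known only up to bounded factors.

## 1. Results

### 1.1 What was known

- **Random fields.** After work on finitely-valued fields [3], Bianchi, Bovier and Ioffe [1] found the mean metastable exit time of the random field Curie–Weiss model for bounded fields, with an unquantified error $1+o(1)$. For bounded fields, pointwise estimates and the exponential law followed in [2], and Poincaré and log-Sobolev constants in [10].
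- **Low-rank couplings.** Sharp formulas are known for models that reduce exactly to finite dimension [4, 5, 11]. Bovier, den Hollander and Marello [5] treat $J_{ij}=\beta g_ig_j/N$ with finitely-valued $g_i$. They leave the continuous case open and explain that the method of [1] does not extend to it [5, §1.4].
- **Dense random graphs.** On the Erdős–Rényi graph, the exit time was shown to equal the Curie–Weiss one up to a polynomial factor [8], and then up to a random factor of order one [7]. The best results I know of are tail and moment bounds on this factor for independent couplings [6]; see [9] for Potts spins. They do not identify the factor.

### 1.2 The general theorem

Let $\Omega=\{-1,1\}^N$. Write $|x|$ for the Euclidean norm, $\|x\|=|x|/\sqrt N$, and $\mathbb B(x,r)$ for closed $\|\cdot\|$-balls in $[-1,1]^N$. Fix $K\ge1$. Let $J$ be symmetric with $|J_{ij}|\le K/N$, and let $h\in\mathbb R^N$ be arbitrary. The Gibbs weight is
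$$w(\sigma)=\exp\big(\tfrac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle\big).$$
Spin $i$ flips at rate
$$q_i(\sigma)=\tfrac12a(\theta_i)(1-\sigma_i\tanh\theta_i),\qquad \theta_i=h_i+\sum_{j\ne i}J_{ij}\sigma_j,$$
where $a:\mathbb R\to[1/K,K]$ is $K$-Lipschitz. Heat-bath dynamics is $a=1$, and Metropolis dynamics is $a(\theta)=1+e^{-2|\theta|}$. Mean hitting times of the discrete-time chain in [1] are exactly $N$ times ours.

Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. Put $\nabla_if(\sigma)=f(\sigma^i)-f(\sigma)$, $L=\sum_iq_i\nabla_i$ and $\mathcal E(f,f')=\frac12\sum_{\sigma,i}wq_i\nabla_if\,\nabla_if'$.

For disjoint $A,B\subset\Omega$, let $\varphi(\sigma)=\mathbb P_\sigma(\tau_A<\tau_B)$. It minimises $\mathcal E(f)=\mathcal E(f,f)$ among functions equal to $1$ on $A$ and $0$ on $B$, and $\operatorname{cap}=\mathcal E(\varphi)$. The last-exit distribution used in [1] is $\nu=-wL\varphi/\operatorname{cap}$ on $A$. By reversibility,
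$$\operatorname{cap}\cdot\,\nu(u)=\mathcal E(\varphi,u)=-\sum_\sigma w\varphi\,Lu\qquad\text{whenever }u|_B=0.\tag{1}$$

The mean-field free energy on $[-1,1]^N$ is
$$F(x)=-\tfrac12\langle x,Jx\rangle-\langle h,x\rangle+\sum_i\Big(\tfrac{1+x_i}2\log\tfrac{1+x_i}2+\tfrac{1-x_i}2\log\tfrac{1-x_i}2\Big).$$
Its critical points solve $x=\tanh(h+Jx)$. Define
$$D(x)=\operatorname{diag}(1-x_i^2),\qquad H(x)=I-D^{1/2}JD^{1/2},\qquad Z(x)=\frac{e^{-F(x)}}{\sqrt{|\det H(x)|}}.$$

Consider a sequence of such models and fix $\delta\in(0,1)$. For each $N$ we are given critical points: a starting point $m$, a nonempty target set $M$, and one or more gates $z_j$. There are at most $K$ of these points, at mutual $\|\cdot\|$-distance at least $\delta$. Put $F^*=\min_jF(z_j)$ and $\Delta=F^*-F(m)$. "Joined" means joined by a continuous path.

**(H1)** $H\succeq\delta I$ on $\{m\}\cup M$. Each $H(z_j)$ has exactly one negative eigenvalue and none in $(-\delta,\delta)$. Also $F(z_j)=F^*+o(N)$, and $F\le F^*-\delta N$ on $M$.

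**(H2)** For every $r>0$ there is $\eta>0$ such that, for large $N$:

- (a) each $\mathbb B(z_j,r)$ is joined to $m$, and to $M$, within $\{F\le F^*-\eta N\}$;
- (b) every path from $m$ to $M$ within $\{F\le F^*+\eta N\}$ meets some $\mathbb B(z_j,r)$;
- (c) every $x\notin\mathbb B(m,r)$ with $F(x)\le F(m)+\eta N$ is joined to $M$ within $\{F\le F(x)+\Delta-\eta N\}$.

So the $z_j$ are the lowest passes from $m$ to $M$, and no deep low-lying trap is left out of $M$. By (a), $\Delta\ge cN$.

Let $-\lambda_j$ be the negative eigenvalue of $\alpha^{1/2}H(z_j)\alpha^{1/2}$, where $\alpha=\operatorname{diag}(a(\operatorname{artanh}z_{j,i}))$. Set
$$\mathcal C_j=\frac{\lambda_j}{2\pi}Z(z_j),\qquad \mathcal C=\sum_j\mathcal C_j,\qquad \mathcal T=\frac{Z(m)}{\mathcal C}.$$

Let $\pi_x$ be the product measure on $\Omega$ with mean $x$, and let $R_r(x)=\{\sigma:\|J(\sigma-x)\|\le r\}$. Call $(A,B)$ *$\varepsilon$-admissible* if
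$$A\subset R_\varepsilon(m),\quad B\subset\bigcup_{m'\in M}R_\varepsilon(m'),\quad \pi_m(A)\ge e^{-\varepsilon N},\quad \min_{m'\in M}\pi_{m'}(B)\ge e^{-\varepsilon N}.$$

**Theorem 1.** Assume (H1) and (H2). There are $\varepsilon_0,c,C>0$ such that the following holds for large $N$ and all $\varepsilon_0$-admissible $(A,B)$.

1. $|\operatorname{cap}/\mathcal C-1|\le C/\sqrt N$ and $|\mathbb E_\nu\tau_B/\mathcal T-1|\le C/\sqrt N$.
2. For all $\sigma\in R_{\varepsilon_0}(m)$ outside a subset of relative Gibbs weight at most $e^{-cN}$, we have $|\mathbb E_\sigma\tau_B/\mathcal T-1|\le C/\sqrt N$. Uniformly over these $\sigma$, the law of $\tau_B/\mathcal T$ converges to $\mathrm{Exp}(1)$.

The order $N^{-1/2}$ cannot be improved (§7.3). Part 2 does not supersede [2], which for bounded random fields covers every configuration of a mesoscopic set.

### 1.3 Random fields and product couplings

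Let $(g_i,\omega_i)$ be i.i.d. Assume $g_i$ is bounded and not almost surely zero; the law of $\omega_i$ is arbitrary. Take $J_{ij}=\beta g_ig_j/N$ and $h_i=\beta\omega_i$. Put
$$V_N(s)=\frac{s^2}2-\frac1{\beta N}\sum_i\log\cosh\beta(g_is+\omega_i),$$
and let $V$ be a primitive of $s-\mathbb E[g\tanh\beta(gs+\omega)]$.

Assume that the critical points of $V$ are nondegenerate. Let $t_0$ be a local minimum. The *targets* are the other local minima with $V\le V(t_0)$, and we assume there is at least one. On each side of $t_0$ that contains a target, take the maximum of $V$ between $t_0$ and the nearest target. Keep the side or sides where this maximum is smallest, and assume that on each it is attained only once. This gives one or two gates $t_j$, $j\ge1$.

Let $t_{j,N}\to t_j$ be the corresponding critical points of $V_N$. The points $m$, $z_j$ and $M$ are the images of the relevant critical points of $V_N$ under
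$$\hat x(s)=(\tanh\beta(g_is+\omega_i))_{i\le N}.$$

**Theorem 2.** Almost surely (H1) and (H2) hold. Hence Theorem 1 applies, with
$$\frac1{\mathcal T}=\sum_{j\ge1}\frac{\lambda_j}{2\pi}\sqrt{\frac{V_N''(t_{0,N})}{|V_N''(t_{j,N})|}}\;e^{-\beta N[V_N(t_{j,N})-V_N(t_{0,N})]}.$$
Here $\lambda_j$ is the positive solution of
$$\frac\beta N\sum_i\frac{g_i^2}{\cosh^2\vartheta_i}\,\frac{a(\vartheta_i)}{a(\vartheta_i)+\lambda}=1,\qquad \vartheta_i=\beta(g_it_{j,N}+\omega_i).$$
If $g\equiv1$, level sets of the magnetisation within $o(1)$ of $t_0$ and of the targets form an $o(1)$-admissible pair.

For $g\equiv1$, bounded $\omega$, Metropolis rates and one gate, this is the setting of [1, Theorem 1.2], including the genericity used in its proof. In the notation of [1], $\lambda=4\beta|\bar\gamma_1|$. The discrete-time prefactor is therefore $\pi N/(2\beta|\bar\gamma_1|)$, which has the same form as in [5]. The 2008 arXiv text of [1] prints $2\pi N/(\beta|\bar\gamma_1|)$, and has $[\cdot]_+$ in place of $[\cdot]_-$ in the equation for $\bar\gamma_1$. The exact computation in §7.3 confirms our constant.

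### 1.4 Random graphs

Let $W$ be symmetric with zero diagonal and independent centred entries above the diagonal. Assume $|W_{ij}|\le K/N$, and let $s_{ij}=\operatorname{Var}W_{ij}$. Define
$$\Xi(x)=\sum_{i<j}\Big(W_{ij}x_ix_j+\tfrac12s_{ij}(1-x_i^2x_j^2)\Big).$$

**Theorem 3.** If $(J,h)$ satisfies (H1) and (H2), then almost surely so does $(J+W,h)$, with adjusted constants. Pairs that are $o(1)$-admissible remain so. Up to factors $1+O((\log N)^{3/2}/\sqrt N)$, each $\lambda_j$ is unchanged and each $Z(x)$ is multiplied by $e^{\Xi(x)}$. In particular, for a single gate $z$,
$$\frac{\mathbb E^{J+W}_\nu\tau_B}{\mathbb E^{J}_\nu\tau_B}=\exp\Big(\Xi(m)-\Xi(z)+O\big((\log N)^{3/2}/\sqrt N\big)\Big),$$
where each model starts from its own $\nu$.

Together with Theorem 2, this covers dense Chung–Lu and Erdős–Rényi graphs with arbitrary random fields.

**Corollary 4.** In Theorem 2 take $g\equiv1$ and one gate. Replace the complete graph by an independent $G(N,p)$, with $p$ fixed and coupling $\beta/(pN)$ on each edge. Put $\Gamma_{jl}=\mathbb E[\tanh\beta(t_j+\omega)\tanh\beta(t_l+\omega)]$. The logarithm of the ratio of the two mean exit times converges in law to
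$$\mathcal N\Big(\frac{\beta^2(1-p)}{4p}(\Gamma_{11}^2-\Gamma_{00}^2),\ \frac{\beta^2(1-p)}{2p}(\Gamma_{00}^2-2\Gamma_{01}^2+\Gamma_{11}^2)\Big).$$
For a constant field, which is the model of [7, 8], $\Gamma_{jl}=t_jt_l$.

### 1.5 Method and credit

We use no mesoscopic Markov chain. Instead we compare $w$ with the product measures $\pi_x$ as $x$ moves in the cube.

Identity (1) and the error-function test function come from the potential-theoretic approach [1, 3, 4]. Lower bounds on capacities from approximate harmonicity appear in [11, 12]. The level-set argument of §6 is in the spirit of [10], and the covering argument of §2 is in the spirit of [13]. Lindeberg's method and the entropy comparison with independent spins, familiar from propagation of chaos, are classical.

Constants $c,C$ may depend on the sequence of models, but not on $N$, $A$, $B$ or test functions. Throughout, $N$ is large.

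## 2. Product measures

Write $E_x$ for expectation under $\pi_x$, $\bar f(x)=E_xf$, and $\zeta=\sigma-x$. Since $\log\pi_x(\sigma)$ is affine in $\sigma$ with gradient $\operatorname{artanh}x$, for $x\in(-1,1)^N$ we have
$$w(\sigma)=\pi_x(\sigma)\exp\big(-F(x)-\langle\nabla F(x),\zeta\rangle+\tfrac12\langle\zeta,J\zeta\rangle\big).\tag{2}$$

Note that $\|J\|_{\rm op}\le\|J\|_{\rm HS}\le K$. The entropy term of $F$ is $1$-convex, which gives
$$F\le\max(F(x),F(x'))+N\|J(x-x')\|\quad\text{on the segment }[x,x'],\tag{3}$$
$$F(z+d)-F(z)\ge\tfrac12(|d|^2-|d||Jd|)\ge-\tfrac K2|d|^2\quad\text{for critical }z.\tag{4}$$
Critical points satisfy $\|z-z'\|\le\|J(z-z')\|$, because $\tanh$ is $1$-Lipschitz.

Let $\mathcal X=\{x:|\operatorname{artanh}x-h|_\infty\le K+1\}$. This box contains all critical points. Projecting coordinatewise onto it does not increase $F$, by the sign of $\partial_iF$. For $x,x',x''\in\mathcal X$ and all $\sigma$,
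$$|\nabla F(x)|_\infty\le C,\qquad |x_i'-x_i''|\le CD_i(x),\qquad q_i(\sigma)\ge cD_i(x).\tag{5}$$
These bounds are uniform in $h$, which is why no assumption on the field is needed.

Let $P$ be symmetric with entries $O(1/N)$. From $|\sqrt{D_i(x)}-\sqrt{D_i(x')}|^2\le2|x_i-x_i'|$ we get
$$\|D(x)^{1/2}PD(x)^{1/2}-D(x')^{1/2}PD(x')^{1/2}\|_{\rm HS}\le C\|x-x'\|^{1/2}.\tag{6}$$
If $I-P$ has no eigenvalue in $(-c,c)$, then $|\det(I-P)|$ is bounded above and below. Indeed, each eigenvalue $\mu$ of $P$ satisfies $|\log|1-\mu|+\mu|\le C\mu^2$.

We use the Hanson–Wright inequality [14]. For independent, centred, uniformly subgaussian $\zeta_i$ and any matrix $P$,
$$\mathbb P\big(|\langle\zeta,P\zeta\rangle-\mathbb E\langle\zeta,P\zeta\rangle|>y\big)\le2\exp\big(-c\min(y^2/\|P\|_{\rm HS}^2,\ y/\|P\|_{\rm op})\big).$$
Together with Hoeffding's inequality it gives, for any vector $p$,
$$\pi_x(|J\zeta|>y)\le Ce^{-cy^2},\quad \pi_x(|\langle\zeta,J\zeta\rangle|>y)\le Ce^{-cy},\quad \pi_x(|\langle p,\zeta\rangle|>y)\le2e^{-y^2/2|p|^2}.\tag{7}$$

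**Cells.** The matrix $J$ has at most $K^2/\gamma^2$ eigenvalues of modulus above $\gamma$. Slicing along the corresponding eigenvectors, we cover the cube by at most $n(\varepsilon)$ compact convex *$\varepsilon$-cells*, on each of which $\|J(x-x')\|\le\varepsilon$. The number $n(\varepsilon)$ does not depend on $N$. Every such cell $S$ satisfies
$$w(S\cap\Omega)\le\exp(-\min_SF+\varepsilon N).\tag{8}$$
To see this, let $x\in S$ be the barycentre of $w$ conditioned on $S$. Then $\log w(S\cap\Omega)$ is the conditional mean of $\log w$ plus the conditional entropy. By subadditivity of entropy, this is at most $-F(x)+\frac12\mathbb E\langle\sigma-x,J(\sigma-x)\rangle\le-F(x)+\varepsilon N$.

**Lemma 5.** Let $P$ be symmetric with $|P_{ij}|\le K'/N$. Let $D=D(x)$, and suppose $I-D^{1/2}PD^{1/2}\succeq\delta'I$ with $\delta'\in(0,1)$. Put $Q=\frac12\langle\zeta,P\zeta\rangle$. There are $\kappa,r_0,C>0$, depending only on $K'$ and $\delta'$, such that
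$$E_xe^{(1+\kappa)\min(Q,r_0N)}\le C,\qquad \big|E_x[e^Q;Q\le r_0N]-\det(I-DP)^{-1/2}\big|\le C/\sqrt N.$$

*Proof.* Call $\zeta$ a *hybrid* if its coordinates are independent and each is distributed either as $\sigma_i-x_i$ or as $\mathcal N(0,D_i)$. Bounding the second derivative of the log-moment generating function gives
$$\log\mathbb Ee^{t\zeta_i}\le\tfrac12t^2\min(1,D_ie^{2|t|}).$$
We claim that, for all hybrids,
$$\mathbb P(Q>s)\le Ce^{-(1+2\kappa)s},\qquad 0\le s\le r_0N.\tag{9}$$

Fix a small $\gamma$. Write $P=P_1+P_2$, where $P_1$ carries the eigenvalues of modulus above $\gamma$. Its range $\mathcal V$ has bounded dimension. Each $t\in\mathcal V$ equals $Pt'$ with $|t'|\le|t|/\gamma$, so $|t|_\infty\le K'|t|/(\gamma\sqrt N)$.

Put $D_\gamma=D+\gamma I$ and $\varrho=\sup\{\langle t,\zeta\rangle:t\in\mathcal V,\ \langle t,D_\gamma t\rangle\le1\}$. For small $\gamma$ we have $D_\gamma^{1/2}P_1D_\gamma^{1/2}\preceq(1-\delta'/2)I$, and hence $\langle\zeta,P_1\zeta\rangle\le(1-\delta'/2)\varrho^2$. Chernoff's bound on a $\gamma$-net of the ellipsoid gives
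$$\mathbb P(\varrho>y)\le C_\gamma e^{-(1-3\gamma)y^2/2}\qquad\text{for }y\le c_\gamma\sqrt N.$$
For small $\gamma$, this bounds the probability that $\frac12\langle\zeta,P_1\zeta\rangle>(1-\delta'/4)s$ as required in (9).

Next, $|\mathbb E\langle\zeta,P_2\zeta\rangle|=|\operatorname{tr}DP-\operatorname{tr}DP_1|\le C_\gamma$ and $\|P_2\|_{\rm op}\le\gamma$. For small $\gamma$, Hanson–Wright gives $\mathbb P(\frac12\langle\zeta,P_2\zeta\rangle>\delta's/4)\le C_\gamma e^{-2s}$. This proves (9), and with it the first assertion for all hybrids.

Let $\psi(y)$ be $e^y$ times a smooth cutoff that falls from $1$ to $0$ on $[r_0N,r_0N+1]$. By (9), $E_x\psi(Q)$ differs from $E_x[e^Q;Q\le r_0N]$ by $O(e^{-cN})$. For Gaussian $\zeta$ and small $\kappa$ we have $\mathbb Ee^{(1+\kappa)Q}\le C$, so $\mathbb E\psi(Q)=\det(I-DP)^{-1/2}+O(e^{-cN})$.

Now replace the coordinates by Gaussians one at a time, expanding to second order in $\zeta_i$. The first two moments match. With $X=|\sum_{j\ne i}P_{ij}\zeta_j|+K'|\zeta_i|/N$, the remainder is at most
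$$C|\zeta_i|^3(X^3+X/N)\,e^{|\zeta_i|X}\,e^{\min(Q,r_0N)}.$$
Since $\sqrt NX$ is uniformly subgaussian, Hölder's inequality bounds its mean by $CN^{-3/2}$. Summing over $i$ finishes the proof. ∎

For $R\subset\Omega$, let $\partial R$ be the set of points of $R$ with a neighbour outside $R$. Take $R=R_r(m)$ with $r$ fixed and small. On $R$ we have $\frac12\langle\zeta,J\zeta\rangle\le rN$. Hence (2), (7), Lemma 5 and Hölder's inequality give
$$w(R)=Z(m)(1+O(N^{-1/2})),\qquad \sum_Rwf\le Ce^{-F(m)}\bar f(m)^c,\qquad w(\partial R)\le e^{-F(m)-cN},\tag{10}$$
for all $f:\Omega\to[0,1]$.

## 3. Paths and relaxation

Let $f:\Omega\to[0,1]$, and put $\mathcal D_x(f)=\sum_iD_i(x)E_x(\nabla_if)^2$. The Efron–Stein inequality gives $\operatorname{Var}_{\pi_x}f\le\mathcal D_x(f)$. Also $|\partial_i\bar f(x)|\le E_x|\nabla_if|$. So by (5) and Cauchy–Schwarz, for any segment in $\mathcal X$,
$$|\bar f(x')-\bar f(x'')|\le C\sup_{x\in[x',x'']}\sqrt{N\mathcal D_x(f)}.\tag{11}$$
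By (2), $\pi_x\le e^{F(x)+y}w$ on the event $\langle\nabla F(x),\zeta\rangle-\frac12\langle\zeta,J\zeta\rangle\le y$. Thus (5) and (7) give, for $x\in\mathcal X$ and $y>0$,
$$\mathcal D_x(f)\le Ce^{F(x)+y}\mathcal E(f)+CN\big(e^{-cy}+e^{-cy^2/|\nabla F(x)|^2}\big).\tag{12}$$

**Lemma 6.** For each $\varepsilon>0$ there is $c>0$ with the following property. Let $f:\Omega\to[0,1]$ satisfy $\mathcal E(f)\le e^{-\Lambda}$. Let $x,x'\in\mathcal X$ be joined within $\{F\le\Lambda-\varepsilon N\}$. If $\pi_{x'}(f=0)\ge e^{-cN}$, then $\bar f(x)\le e^{-cN}$.

*Proof.* Project the path onto $\mathcal X$. Starting from $x$, repeatedly jump to the last point of the path within $\|J\cdot\|$-distance $\varepsilon/2$ of the current point. The points obtained, except the final one, are $\varepsilon/2$-separated. So there are at most $n(\varepsilon/3)+1$ of them.

By (3), $F\le\Lambda-\varepsilon N/2$ on the resulting polygon. On it, (12) with $y=\varepsilon N/4$ gives $\mathcal D(f)\le e^{-c'N}$. By (11), $|\bar f(x)-\bar f(x')|$ is exponentially small. Finally,
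$$\bar f(x')^2\,\pi_{x'}(f=0)\le\operatorname{Var}_{\pi_{x'}}f\le e^{-c'N}.\qquad∎$$

**Lemma 7.** There is a map $\Psi:\Omega\to\mathcal X$ such that:

- (a) for every $f:\Omega\to[0,1]$, $\ w\{\sigma:f(\sigma)=1,\ \bar f(\Psi\sigma)\le\frac14\}\le N^C\mathcal E(f)$;
- (b) $w\{\sigma:F(\Psi\sigma)\ge\Lambda\}\le e^{-\Lambda+o(N)}$, uniformly in $\Lambda$.

*Proof.* Solve
$$\dot x_i=a(\vartheta_i)(\tanh\vartheta_i-x_i),\qquad \vartheta=h+Jx,\qquad x(0)=\sigma,$$
up to time $T=2K\log N$. Since $\tanh\vartheta\in\mathcal X$, the point $x(T)$ is within $2N^{-2}$ of $\mathcal X$ in each coordinate. Let $\Psi\sigma$ be its projection onto $\mathcal X$.

Consider independent spins started at $\sigma$, with flip rates $\tilde q_i=\frac12a(\vartheta_i(t))(1-\sigma_i\tanh\vartheta_i(t))$. Their law at time $t$ is $\pi_{x(t)}$. We have $|\log(\tilde q_i/q_i)|\le C|\vartheta_i-\theta_i|\le C$. So the relative entropy of their path law with respect to $\mathbb P_\sigma$ is
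$$\int_0^TE_{x(t)}\sum_i\Big(\tilde q_i\log\frac{\tilde q_i}{q_i}-\tilde q_i+q_i\Big)dt\le C\int_0^T\big(E_{x(t)}|J\zeta|^2+1\big)dt\le CT.$$
The entropy inequality now gives, for every $S\subset\Omega$,
$$\pi_{\Psi\sigma}(S)\ge\tfrac12\quad\Longrightarrow\quad\mathbb P_\sigma(\sigma_T\in S)\ge N^{-C}.\tag{13}$$

For (a), apply (13) to $S=\{f\le\frac12\}$, and use
$$\sum_\sigma w(\sigma)\,\mathbb E_\sigma(f(\sigma_T)-f(\sigma))^2=2\sum_\sigma wf\,(I-e^{TL})f\le2T\mathcal E(f).$$

For (b), fix a small $\gamma$ with $1/\gamma$ an integer. Classify $\sigma$ by the $\gamma$-cells containing $x(T-l\gamma)$ for $0\le l\le\gamma^{-2}$. The number of classes is bounded.

Let $d$ be the difference of two trajectories in the same class. Speeds are bounded, so $\|Jd\|\le C\gamma$ on $[T-1/\gamma,T]$. Also $\dot d_i=-a(\vartheta_i)d_i+O(|(Jd)_i|)$. Hence $\|d(T)\|\le2e^{-1/(K\gamma)}+C\gamma\le C\gamma$.

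Suppose a class contains $\sigma_0$ such that $x=\Psi\sigma_0$ has $F(x)\ge\Lambda$. Let
$$S=\{\sigma':\|J(\sigma'-x)\|\le C'\gamma,\ |\langle\nabla F(x),\sigma'-x\rangle|\le C'\gamma N\}.$$
For a large $C'$ independent of $\gamma$, (5) and (7) give $\pi_{\Psi\sigma}(S)\ge\frac12$ for every $\sigma$ in the class. By (13), invariance of $w$, and (2), the class has weight at most $N^Cw(S)\le N^Ce^{-\Lambda+C\gamma N}$. Since $\gamma$ is arbitrary, (b) follows. ∎

## 4. Near a gate

Fix $z=z_j$ and drop the index $j$. Put $D=D(z)$ and $H=H(z)$. The matrix $\Theta=\alpha^{1/2}H\alpha^{1/2}$ has one negative eigenvalue $-\lambda$, with unit eigenvector $e$. All its eigenvalues have modulus in $[c,C]$. Set
$$v=\sqrt\lambda\,(\alpha D)^{-1/2}e,\qquad b=\alpha Dv/\lambda,\qquad U(x)=\langle v,x-z\rangle,\qquad \tilde J=J-2vv^{\mathsf T}.$$
Direct computation gives
$$\langle v,b\rangle=1,\qquad (D^{-1}-J)b=-v,\qquad \sum_i\alpha_iD_iv_i^2=\lambda.\tag{14}$$
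We have $|b|\le C$ and $Jb=(I+\alpha/\lambda)v$. It follows that $|v_i|\le C/\sqrt N$ and $|b_i|\le CD_i/\sqrt N$. Moreover,
$$I-D^{1/2}\tilde JD^{1/2}=\alpha^{-1/2}(\Theta+2\lambda ee^{\mathsf T})\alpha^{-1/2}\succeq cI,\tag{15}$$
and this matrix has determinant $|\det H|$.

Let $x_s=z+sb$. Take $s_0$ small. For $|s|\le s_0\sqrt N$ we have $x_s\in\mathcal X$, and Taylor's formula gives
$$\nabla F(x_s)=-sv+\epsilon_s\ \text{ with }\ |\epsilon_s|_\infty\le\frac{Cs^2}N,\qquad F(x_s)=F(z)-\frac{s^2}2+O\Big(\frac{|s|^3}{\sqrt N}\Big)\le F(z)-\frac{s^2}4.\tag{16}$$
Put $z^\pm=x_{\pm s_0\sqrt N}$.

### 4.1 Geometry

By (6) and (15), $F+U^2$ is uniformly convex on a ball $\mathbb B(z,r')$ with $r'\le\delta/2$. Decrease $s_0$ so that $z^\pm$ lie in this ball. For a small $r_1$ and all $x\in\mathbb B(z,r_1)$ we obtain:

- **(G1)** $F(x)+U(x)^2\ge F(z)+c_1|x-z|^2$.
- **(G2)** If $\pm U(x)>0$, then $x$ is joined to $z^\pm$ inside $\mathbb B(z,\delta/2)$ by a path on which $|U|\ge|U(x)|$ and $F\le\max(F(x),F(z)-U(x)^2/4)$.

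For (G2), first follow the segment from $x$ to $x_{U(x)}$. On it $U$ is constant, so $F$ is convex. Then move outwards along $x_s$.

Apply (H2a) with radius $r_1$. It gives two points of $\mathbb B(z,r_1)$ with $F\le F^*-\eta N$, joined to $m$ and to $M$ respectively. By (G1), both have $U^2\ge\eta N$. By (G2), each is joined to $z^+$ or $z^-$ within $\{F\le F^*-\eta_0N\}$, where $\eta_0=\eta/5$.

By (4), this sublevel set misses all the balls $\mathbb B(z_i,r_2)$ for a small $r_2$. By (H2b), it therefore contains no path from $m$ to $M$. So the two points have opposite signs of $U$. Choosing the sign of $e$ suitably, we obtain:

- **(G3)** $z^+$ is joined to $m$, and $z^-$ is joined to $M$, within $\{F\le F^*-\eta_0N\}$.

### 4.2 A family of measures crossing the gate

From now on fix $r\le\min(r_1/3,\delta/4)$ so small that $2r\le r_0$ in each application of Lemma 5. Put $R=R_r(z)$, $\ell=\log N$ and $\xi=\sigma-z$. For $|s|\le\ell$ define
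$$k_s(u)=e^{-u^2/2-(u-s)^2/2},\qquad \rho_s(f)=e^{F(z)}\sum_{\sigma\in R}w\,k_s(U)\,f.$$
Error terms will be measured by
$$Y=1+|J\xi|+|U|+\sqrt N\,\Big|\sum_i\alpha_iv_i^2z_i\xi_i\Big|\le C\sqrt N.$$

Apply (2) at $x_s$, with $\zeta=\sigma-x_s$ and $U=s+\langle v,\zeta\rangle$. By (16), the density of $\rho_s$ with respect to $\pi_{x_s}$ is
$$\mathbf 1_R\exp\big(\tfrac12\langle\zeta,\tilde J\zeta\rangle-\langle\epsilon_s,\zeta\rangle+O(|s|^3/\sqrt N)\big).$$
On $R$ the quadratic term is at most $2rN$, and $|\epsilon_s|=o(1)$. By (6), (15) and Lemma 5, this density is bounded in $L^{1+c}(\pi_{x_s})$. Hölder's inequality and (7) give, for $f:\Omega\to[0,1]$,
$$\rho_s(f)\le C\bar f(x_s)^c,\qquad \rho_s(Y^4)\le C(1+s^4),\qquad \rho_s(\partial R)\le e^{-cN}.\tag{17}$$
The second part of Lemma 5 gives
$$e^{-F(z)}\rho_0(1)=Z(z)(1+O(N^{-1/2})).\tag{18}$$

Introduce the frozen rates $q_i^0=\frac12\alpha_i(1-\sigma_i\tanh\theta_i)$, and also $q_i^*=(q_i^0)^2/q_i$. Both families are reversible for $w$. Let $\mathcal E_R,\mathcal E_R^0,\mathcal E_R^*$ be the Dirichlet forms of $q,q^0,q^*$, restricted to edges with both ends in $R$. By Cauchy–Schwarz,
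$$\mathcal E_R^0(f,f')^2\le\mathcal E_R(f)\,\mathcal E_R^*(f').\tag{19}$$

We have $\theta_i-\operatorname{artanh}z_i=(J\xi)_i+O(1/N)$ and $1-\sigma_iz_i=D_i-z_i\xi_i$. So for each $\hat q\in\{q,q^0,q^*\}$, (14) gives
$$2\sum_i\hat q_iv_i^2=\lambda+O(Y/\sqrt N).\tag{20}$$
If $|G'(u)|\le e^{-u^2/2}$ for all $u$, then $(\nabla_iG(U))^2\le4v_i^2k_0(U)(1+CY/\sqrt N)$. By (17), (18) and (20),
$$\max\big(\mathcal E_R(G(U)),\ \mathcal E_R^*(G(U))\big)\le\lambda Z(z)(1+C/\sqrt N).\tag{21}$$

For $-\ell\le s_1\le s_2\le\ell$, let $G_{s_1,s_2}$ be a primitive of $u\mapsto\int_{s_1}^{s_2}k_s(u)\,ds$. We regard it as a function on $\Omega$ through $U$.

**Lemma 8.** For $f:\Omega\to[0,1]$,
$$e^{F(z)}\mathcal E_R^0(f,G_{s_1,s_2})=\lambda\big(\rho_{s_2}(f)-\rho_{s_1}(f)\big)+O\Big(\frac1{\sqrt N}\int_{s_1}^{s_2}(1+s^2)\rho_s(f)^{1/2}\,ds+e^{-cN}\Big).$$

*Proof.* Write $G=G_{s_1,s_2}$. Since $(\partial_u+u)k_s=-\partial_sk_s$, we have $G''+uG'=k_{s_1}-k_{s_2}$. By (14), the generator $L^0$ of the frozen rates satisfies
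$$L^0U=\sum_i\alpha_iv_i(\tanh\theta_i-\sigma_i)=\langle\alpha v,(DJ-I)\xi\rangle+O(Y^2/\sqrt N)=\lambda U+O(Y^2/\sqrt N).$$
A flip changes $U$ by $O(N^{-1/2})$. Within that distance of $U$ we have $|\partial_u^nk_s|\le C(Y+|s|)^nk_s(U)$ for $n\le2$. Taylor's formula and (20) therefore give
$$L^0G=\lambda(k_{s_1}-k_{s_2})(U)+O(N^{-1/2})\int_{s_1}^{s_2}(Y+|s|)^2k_s(U)\,ds.$$
Summation by parts gives $\mathcal E_R^0(f,G)=-\sum_RwfL^0G$, up to the edges leaving $R$. Those edges contribute at most $C\sqrt Ne^{-F(z)}\int\rho_s(\partial R)\,ds$. Now apply Cauchy–Schwarz under $\rho_s$, and (17). ∎

## 5. The capacity

The sets $R_j=R_r(z_j)$ are disjoint and not adjacent, because $\|J(z_i-z_j)\|\ge\delta\ge4r$.

### 5.1 Upper bound

Put $c_2=\sqrt{c_1/8}\,r/K$. Choose
$$r_3<\min\big(r_2,\ r/(2K),\ c_2/\max_j|v^{(j)}|\big),$$
where $v^{(j)}$ is the vector $v$ at $z_j$. Take $\eta\le\min(r^2,c_2^2)$ such that (H2b) holds with radius $r_3$. Let
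$$\mathcal L=\{F\le F^*+\eta N\}\setminus\bigcup_j\mathbb B(z_j,r_3),$$
and let $\mathcal M$ be the path component of $m$ in $\mathcal L$. It contains no point of $M$.

*Claim.* If $x\in\mathcal L$ and $r/2\le\|J(x-z_j)\|\le2r$, then $|U_j(x)|\ge c_2\sqrt N$. Moreover, $x\in\mathcal M$ if and only if $U_j(x)>0$.

Indeed, $\|x-z_j\|\ge r/(2K)$, and (4) gives $\|x-z_j\|\le3r\le r_1$. So (G1) gives the bound on $U_j$. The path in (G2) then lies in $\mathcal L$, and (G3) identifies its component. This proves the claim.

Take $\varepsilon$-cells with $\varepsilon<\min(\eta/6,r/4,c_2)$. Slice them further so that each $U_j$ varies by at most $\varepsilon\sqrt N$ on each cell. Assign to each $\sigma$ a cell containing it, and let $x(\sigma)$ minimise $F$ on that cell.

Call $\sigma$ *light* if $F(x(\sigma))>F^*+\eta N/2$. By (8), the light configurations have total weight at most $e^{-F^*-cN}$. With $\Phi$ the standard normal distribution function, define
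$$\chi(\sigma)=\begin{cases}\mathbf 1_A(\sigma)&\text{if }\sigma\text{ is light},\\ \Phi(U_j(\sigma))&\text{if }\sigma\in R_j\text{ is not light},\\ \mathbf 1\{x(\sigma)\in\mathcal M\}&\text{otherwise.}\end{cases}$$

Suppose $\varepsilon_0\le\varepsilon$ and $\sigma\in A\cup B$ is not light. Then $\sigma$ lies in no $R_j$. By (3), the segment from $x(\sigma)$ to the corresponding minimum lies in $\mathcal L$. Hence $\chi=1$ on $A$ and $\chi=0$ on $B$.

Edges with a light end contribute at most $CNe^{-F^*-cN}$ to $\mathcal E(\chi)$. By (21), the other edges inside $R_j$ contribute at most $\mathcal C_j(1+C/\sqrt N)$.

Each remaining edge $\{\sigma,\sigma'\}$ has no light end, and has an end $\sigma'$ outside all the $R_j$. The segment $[x(\sigma),x(\sigma')]$ stays at $\|J\cdot\|$-distance at least $r/2$ from every $z_j$. By (3), it lies in $\mathcal L$. Thus $\chi(\sigma')=\mathbf 1\{x(\sigma)\in\mathcal M\}$. There are two cases.

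- If $\sigma$ is also outside all the $R_j$, the edge contributes nothing.
- If $\sigma\in R_j$, then $\sigma\in\partial R_j$, and the claim gives $|\chi(\sigma)-\chi(\sigma')|=\Phi(-|U_j(\sigma)|)\le e^{-U_j(\sigma)^2/2}$. These edges contribute at most $CNe^{-F(z_j)}\rho_0(\partial R_j)\le e^{-F^*-cN}$.

Therefore
$$\operatorname{cap}\le\mathcal E(\chi)\le\mathcal C(1+C/\sqrt N)\le Ce^{-F^*}.\tag{22}$$

### 5.2 Lower bound

Gates with $F(z_j)>F^*+\log N$ contribute $O(\mathcal C/N)$ to $\mathcal C$. Fix any other gate $z=z_j$. It suffices to prove $\mathcal E_R(\varphi)\ge\mathcal C_j(1-C/\sqrt N)$. So we may assume $\mathcal E_R(\varphi)\le\mathcal C_j$.

*Step 1: values on the two sides.* For small $\varepsilon_0$, Lemma 6 with (G3) and (22) shows that $\bar\varphi(z^-)$ and $1-\bar\varphi(z^+)$ are exponentially small.

For $\ell\le|s|\le s_0\sqrt N$, apply (12) at $x_s$ with $y=s^2/8$. By (16), $|\nabla F(x_s)|\le C|s|$, and we get $\mathcal D_{x_s}(\varphi)\le CNe^{-cs^2}$. By (11) and (17),
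$$\rho_\ell(1-\varphi)+\rho_{-\ell}(\varphi)\le e^{-c\ell^2}.\tag{23}$$

*Step 2: decay.* Let $0\le s\le\ell$. Then $G_{s,\ell}'(u)^2\le Ck_0(u)(\mathbf 1\{u\ge s/2\}+e^{-s^2/4})$. By (7) and (17), $\mathcal E_R^*(G_{s,\ell})\le Ce^{-F(z)-cs^2}$. Lemma 8 with $f=1-\varphi$, together with (19) and (23), gives
$$\rho_s(1-\varphi)\le Ce^{-cs^2}+C\ell^3/\sqrt N.$$
Hence $\int_0^\ell(1+s^2)\rho_s(1-\varphi)^{1/2}ds\le C$. In the same way, $\int_{-\ell}^0(1+s^2)\rho_s(\varphi)^{1/2}ds\le C$.

*Step 3: the flux.* Insert these two bounds back into Lemma 8. This gives
$$e^{F(z)}\mathcal E_R^0(\varphi,G_{0,\ell})=\lambda\rho_0(1-\varphi)+O(N^{-1/2}),$$
$$e^{F(z)}\mathcal E_R^0(\varphi,G_{-\ell,0})=\lambda\rho_0(\varphi)+O(N^{-1/2}).$$
Adding them and using (18),
$$\mathcal E_R^0(\varphi,G_{-\ell,\ell})=\lambda Z(z)(1+O(N^{-1/2})).$$
Since $0\le G_{-\ell,\ell}'(u)\le\sqrt{2\pi}\,e^{-u^2/2}$, (21) gives $\mathcal E_R^*(G_{-\ell,\ell})\le2\pi\lambda Z(z)(1+C/\sqrt N)$. Now (19) yields
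$$\mathcal E_R(\varphi)\ge\frac{\lambda Z(z)}{2\pi}\Big(1-\frac C{\sqrt N}\Big).$$
Summing over the gates proves the capacity estimate in Theorem 1.

## 6. Hitting times

In this section $R=R_r(m)$. We show that
$$\sum_\sigma w\,|\varphi-\mathbf 1_R|\le e^{-F(m)-cN}.\tag{24}$$

Apply Lemma 6 to $1-\varphi$ and the constant path at $m$. This gives $1-\bar\varphi(m)\le e^{-cN}$. By (10), this settles the sum over $R$.

For the rest, take $\eta$ from (H2c) with radius $r/(2K)$. Fix $t\in(0,1]$, and split $\{\sigma\notin R:\varphi(\sigma)\ge t\}$ into three parts.

1. Suppose $\|\Psi\sigma-m\|\le r/(2K)$. Then $\pi_{\Psi\sigma}(R)\ge\frac34$. Lemma 7(a) with $f=1-\mathbf 1_R$ bounds the weight of this part by $N^Cw(\partial R)\le e^{-F(m)-cN}$.
2. Suppose $F(\Psi\sigma)\ge F(m)+\eta N/2+\log t$. By Lemma 7(b), this part has weight at most $e^{-F(m)-\eta N/4}/t$.
3. Otherwise, (H2c) joins $\Psi\sigma$ to $M$ within $\{F\le F^*+\log t-\eta N/2\}$. Let $f=\min(\varphi/t,1)$. Then $(\nabla_if)^2\le\nabla_if\,\nabla_i\varphi/t$, so (1) gives $\mathcal E(f)\le\operatorname{cap}/t\le Ce^{-F^*}/t$. Lemma 6 gives $\bar f(\Psi\sigma)\le\frac14$. By Lemma 7(a), this part has weight at most $N^Ce^{-F^*}/t$.

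Since $\Delta\ge cN$, we conclude that $w\{\sigma\notin R:\varphi\ge t\}\le e^{-F(m)-cN}/t$. Integrate this over $t\in[e^{-3KN},1]$. For smaller $t$, use $w(\Omega)\le e^{-F(m)+2KN}$, which follows from (2). This proves (24).

Lemma 6 has been used for finitely many values of $\varepsilon$, none depending on $\varepsilon_0$. So $\varepsilon_0$ can be chosen last.

Take $u(\sigma)=\mathbb E_\sigma\tau_B$ in (1). By (10) and (24),
$$\mathbb E_\nu\tau_B=\frac{\sum w\varphi}{\operatorname{cap}}=\mathcal T(1+O(N^{-1/2})).$$
This completes part 1 of Theorem 1.

**Part 2.** We use the freedom in the choice of $A$. With $C$ as in part 1, let
$$A'=\{\sigma\in R_{\varepsilon_0}(m):\mathbb E_\sigma\tau_B>\mathcal T(1+C/\sqrt N)\}.$$
By part 1, $(A',B)$ cannot be admissible. So $\pi_m(A')<e^{-\varepsilon_0N}$, and by (10) the relative weight of $A'$ is exponentially small. The lower deviation is treated in the same way.

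For $s\in\{1,\dots,N\}$, let $u(\sigma)=1-\mathbb E_\sigma e^{-s\tau_B/\mathcal T}$. Then $-Lu=(s/\mathcal T)(1-u)$ off $B$. Let $\langle u\rangle$ be the $w$-average of $u$ on $R$. By (1) and (24), for every admissible $A$,
$$\nu(u)=s(1-\langle u\rangle)+O(s/\sqrt N).$$
The argument just given shows that $u=s(1-\langle u\rangle)+O(s/\sqrt N)$ on $R_{\varepsilon_0}(m)$, outside a set of relative weight $e^{-cN}$. By (7) and (10), $R\setminus R_{\varepsilon_0}(m)$ also has exponentially small relative weight.

Averaging over $R$ gives $\langle u\rangle=s/(1+s)+O(N^{-1/2})$. So outside the union of the $N$ exceptional sets,
$$\mathbb E_\sigma e^{-s\tau_B/\mathcal T}=\frac1{1+s}+O(s/\sqrt N).$$
Thus all moments of $e^{-\tau_B/\mathcal T}$ converge to those of the uniform law on $[0,1]$. This proves Theorem 1. ∎

## 7. Applications

### 7.1 Proof of Theorem 2

The function $g\tanh\beta(gs+\omega)$ and its $s$-derivatives are bounded uniformly in $\omega$. So almost surely $V_N'\to V'$ and $V_N''\to V''$ locally uniformly. All critical points lie in a fixed compact interval. Hence those of $V_N$ correspond one to one to those of $V$, and differences of critical values converge.

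Let $\bar x=\langle g,x\rangle/N$. The value of $\bar x$ at $\hat x(s)$ is $u_N(s)=s-V_N'(s)$. This function is strictly increasing, and it takes every possible value of $\bar x$ as $s$ runs over $[-\infty,\infty]$.

On the slice $\{\bar x=u_N(s)\}$, the function $F$ is $1$-convex with minimiser $\hat x(s)$. So on that slice
$$F(x)\ge F(\hat x(s))+\tfrac12|x-\hat x(s)|^2.\tag{25}$$
Substitution gives
$$F(\hat x(s))=\beta N\big(V_N(s)-\tfrac12V_N'(s)^2\big)-N\log2,$$
whose derivative is $\beta Nu_N'V_N'$. Thus $F\circ\hat x$ has the same intervals of monotonicity as $V_N$.

At a critical point, $H$ is a rank-one perturbation of $I$, with nontrivial eigenvalue $V_N''(s)$. Two critical points satisfy $\|\hat x(s)-\hat x(s')\|\ge c|s-s'|$, because $\bar x=s$ at such points. This gives (H1) and the determinants. The equation for $\lambda_j$ follows from $(\alpha+\lambda)v=JD\alpha v$, which is a rewriting of (14).

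It remains to check (H2).

- (a) Follow the curve $\hat x$.
- (b) A path from $m$ to $M$ crosses the slice through the highest intervening maximum on one side of $t_0$. For small $\eta$, that maximum must be a gate. By (25), the crossing point is within $\sqrt{2\eta}$ of that gate.
- (c) Move from $x$ straight to the point $\hat x(s)$ in its slice, and then descend along the curve to a local minimum. On this path $F\le F(x)$. For small $\eta$, the minimum reached is in $M$ or is $m$. In the latter case, (25) and nondegeneracy give $\|x-m\|\le C\sqrt\eta<r$.

Finally, let $g\equiv1$, and consider an attainable magnetisation level within $o(1)$ of a minimum. Shift $s$ by $o(1)$ so that $u_N(s)$ equals this level. This changes $\pi_{\hat x(s)}$ pointwise by a factor $e^{o(N)}$. A sum of independent Bernoulli variables with integer mean has its mode at the mean [15]. So after the shift the level has probability at least $1/(N+1)$. This proves admissibility. ∎

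### 7.2 Proof of Theorem 3 and Corollary 4

Put $\epsilon=\sqrt{\log N/N}$, and use primes for the model with couplings $J'=J+W$. Let $x$ be one of the given critical points, with $D=D(x)$ and $y=Wx$.

For $\hat J\in\{J,J'\}$ we use the identity
$$(I-\hat JD)^{-1}=I+\hat JD^{1/2}(I-D^{1/2}\hat JD^{1/2})^{-1}D^{1/2}.$$
When $\|W\|_{\rm op}=o(1)$, it shows that this inverse is bounded on both $\ell^2$ and $\ell^\infty$. The matrix
$$P=(I-DJ)^{-1}-I=DJ+DJ(I-DJ)^{-1}DJ$$
therefore has entries $O(1/N)$.

Almost surely, for large $N$, we have $\|W\|_{\rm op}\le C/\sqrt N$, and each of the following is $O(\epsilon)$:
$$|y|_\infty,\qquad |JDy|,\qquad \operatorname{tr}(PDW),$$
$$\operatorname{tr}(DW)^2-\sum_{i\ne j}s_{ij}D_iD_j,\qquad \langle y,Dy\rangle-\sum_{i\ne j}s_{ij}D_ix_j^2.$$
The last bound is Hanson–Wright: as a form in the variables $NW_{ij}$, $\langle y,Dy\rangle$ has operator norm at most $2/N$ and rank at most $N$. The others follow from Hoeffding's inequality, applied coordinatewise, and on a net for $\|W\|_{\rm op}$. The failure probabilities are summable in $N$.

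**The critical point moves little.** Write
$$x'=\tanh(\operatorname{artanh}x+u)=x+Du+\varrho(u),\qquad |\varrho_i(u)|\le CD_iu_i^2\quad\text{for }|u|_\infty\le1.$$
Then $x'$ is critical for $F'$ if and only if $u=(I-J'D)^{-1}(y+J'\varrho(u))$. This map is a contraction of an $\ell^\infty$-ball of radius $C\epsilon$, so it has a fixed point there. The fixed point satisfies
$$|u-y|\le C(|J'Dy|+|J'\varrho(u)|)\le C\sqrt N\epsilon^2.$$
The matrices $H$ and $\Theta$ change by $O(\epsilon)$ in operator norm, so $\lambda_j'=\lambda_j+O(\epsilon)$.

**The hypotheses persist.** We have $\sup|F'-F|\le C\sqrt N$. By (5), $F$ varies by $o(N)$ on the segment $[x,x']$. So (H1) persists. So does (H2): take $\eta$ for the radius $r/2$, halve it, and extend paths by these segments. Admissibility persists because $\pi_{x'}/\pi_x=e^{o(N)}$ and $\|J'(\sigma-x')\|\le\|J(\sigma-x)\|+o(1)$.

**The critical value.** We have $\nabla F'(x)=-y$ and $\nabla F'(x')=0$. The trapezoid rule on $[x,x']$ gives
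$$F'(x')=F'(x)-\tfrac12\langle y,x'-x\rangle+O(N\epsilon^3)=F(x)-\sum_{i<j}W_{ij}x_ix_j-\tfrac12\sum_{i\ne j}s_{ij}D_ix_j^2+O(N\epsilon^3).$$

**The determinant.** We have $\det H'(x')/\det H(x)=\det(I-X)$, where
$$X=(I+P)\big(DW+(D(x')-D)J'\big).$$
The matrix $(D(x')-D)J'$ has entries $O(\epsilon/N)$, and $\|PDW\|_{\rm HS}\le C/\sqrt N$. Hence $\|X\|_{\rm op}$, $\operatorname{tr}X$ and $\|X-DW\|_{\rm HS}$ are all $O(\epsilon)$. Expanding the logarithm,
$$\log\det(I-X)=-\tfrac12\sum_{i\ne j}s_{ij}D_iD_j+O(\epsilon).$$

Since $D_ix_j^2+D_jx_i^2+D_iD_j=1-x_i^2x_j^2$, the last two computations combine to
$$\log\frac{Z'(x')}{Z(x)}=\Xi(x)+O(N\epsilon^3).$$
Applying Theorem 1 to both models finishes the proof of Theorem 3.

For Corollary 4, condition on the fields. The diagonal of $J$ does not affect the dynamics, and $s_{ij}=\beta^2(1-p)/(pN^2)$. We have
$$\Xi(m)-\Xi(z)=\sum_{i<j}W_{ij}(m_im_j-z_iz_j)+\tfrac12\sum_{i<j}s_{ij}(z_i^2z_j^2-m_i^2m_j^2).$$
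By the law of large numbers, its mean and variance converge to the stated values. The random summands are independent and $O(1/N)$, so Lindeberg's central limit theorem applies. ∎

### 7.3 The error term is optimal

Take $J_{ij}=\beta/N$ with $\beta>1$, $h=0$, and Metropolis rates. Let $A$ and $B$ be the magnetisation levels at the two minima. Here $z=0$ and $\lambda=2(\beta-1)$, so $\mathcal C=2^N\sqrt{\beta-1}/\pi$.

The number $k$ of plus spins is a birth-and-death chain. Adding resistances over the levels between $A$ and $B$ gives
$$\frac1{\operatorname{cap}}=\sum_k\frac{\exp\big(-\beta(|2k+1-N|-1)^2/2N\big)}{N\binom{N-1}k}.$$
Stirling's formula and Laplace's method then give
$$\frac{\mathcal C}{\operatorname{cap}}=1+\beta\sqrt{\frac2{\pi(\beta-1)N}}+o(N^{-1/2}).$$
The correction comes from the factor $e^{\beta|2k+1-N|/N}$. The same method gives $w(R_r(m))=Z(m)(1+o(N^{-1/2}))$. By (24), $\mathbb E_\nu\tau_B/\mathcal T$ has the same nonzero correction of order $N^{-1/2}$.
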